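\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[UKenglish]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\KL}{\operatorname{KL}}

\begin{document}

\title[Uniqueness and the sharp dimension gap]{Uniqueness of the maximising Bernoulli measure and the sharp dimension gap for continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be the supremum of the dimensions of the measures under which the continued fraction digits are i.i.d. Kifer, Peres, and Weiss showed that $D<1$. Baker and Jurga showed that $D$ is attained, and conjectured that only one measure attains it. We prove this conjecture. We also prove that $D$ remains the optimal bound when the digits are merely independent, and that $0.9975<D<0.9976$. For general countable branched systems we give a necessary and sufficient condition for a maximising Bernoulli measure to exist, and we show that both existence and uniqueness can fail.
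\end{abstract}

\keywords{Continued fractions, Bernoulli measures, Dimensions of measures.}
\maketitle

\section{Introduction}

Each irrational $x\in(0,1)$ determines a sequence of digits $(a_i)\in\N^\N$ through
$$x=[a_1,a_2,\ldots]:=\cfrac{1}{a_1+\cfrac{1}{a_2+\ldots}},$$
and the Gauss map $T(x)=1/x \pmod 1$ shifts this sequence. Under the absolutely continuous $T$-invariant measure the digits are stationary but not independent. One may therefore ask how large a measure can be if it does make them independent. We measure size by
$$\dim\mu:=\inf\{\dim_H A:\mu(A)=1\}.$$
For a probability vector $\p=(p_n)_{n=1}^\infty$, let $\mu_\p$ be the law of $[a_1,a_2,\ldots]$ when the $a_i$ are independent with law $\p$, and put
$$D:=\sup_\p\dim\mu_\p.$$
The starting point of the subject is the following theorem of Kifer, Peres, and Weiss \cite{KPW}.

\begin{theorem}
$D<1-10^{-7}$.
\end{theorem}

Jurga \cite{Jur} gave another proof that $D<1$. The best estimate we know of is $D<1-5\cdot10^{-5}$, an unpublished result of Jenkinson and Pollicott reported in \cite{Pol}. Rapaport \cite{Rap} proved that there is also a gap, of unspecified size, for independent digits that need not be identically distributed. Baker and Jurga \cite{BJ} proved that the supremum $D$ is attained, and conjectured that the maximiser is unique. Pollicott \cite{Pol} later constructed a maximiser with $p_n\asymp n^{-2D}$.

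Our main result proves the conjecture for the Gauss map and identifies the maximiser. We write $\chi(\mu)=\int\log|T'|\,d\mu$ and $\KL(\q|\p)=\sum_n q_n\log(q_n/p_n)$.

\begin{theorem}\label{unique}
There is exactly one probability vector $\p^*$ with $\dim\mu_{\p^*}=D$. The pair $(\p^*,D)$ is the only pair $(\p,s)$, with $\p$ a probability vector and $s\in(1/2,1]$, such that
\begin{equation}\label{fixed}
p_n=\exp\Big(2s\iint\log\frac{1+xy}{n+x+y}\,d\mu_\p(x)\,d\mu_\p(y)\Big)\quad\text{for all }n\in\N.
\end{equation}
Moreover, whenever $\chi(\mu_\q)<\infty$,
$$D-\dim\mu_\q\geq\Big(1-\log\frac83\Big)\frac{\KL(\q|\p^*)}{\chi(\mu_\q)}.$$
\end{theorem}

The same method shows that nothing is gained by giving up stationarity. This determines the optimal constant in Rapaport's theorem on independent digits. Throughout, $\|\cdot\|$ is the $\ell^1$ norm.

\begin{theorem}\label{indep}
Let $\nu$ be the law of $[a_1,a_2,\ldots]$, where the $a_j$ are independent and $a_j$ has law $\q^j$. Then $\dim\nu\leq D$. If $\dim\nu=D$, then $\frac1N\sum_{j=1}^N\|\q^j-\p^*\|\to0$.
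\end{theorem}

We also find the first four decimal places of $D$.

\begin{theorem}\label{value}
$0.9975<D<0.9976$.
\end{theorem}

Baker and Jurga worked more generally with countable branched systems, and their conjecture covers these too. In that setting we remove the monotonicity assumptions from their existence theorem, and replace its remaining hypothesis by a necessary and sufficient condition. We then show that the general form of the conjecture is false.

The arguments of \cite{KPW} and \cite{Rap} rest on large deviations, and those of \cite{BJ} and \cite{Pol} on approximation by finitely many digits. Ours rests on concavity. Entropy is uniformly concave by Pinsker's inequality, while the Lyapunov exponent fails to be affine because different digits interact. We prove that the total interaction of one digit with all later digits never exceeds $\log(8/3)=0.98\ldots$. As this is less than $1$, the concavity of the entropy prevails. The idea of comparing a total interaction with $1$ comes from Dobrushin's uniqueness condition in statistical mechanics \cite{Dob}.

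Section 2 introduces countable branched systems and states our results about them, Theorems \ref{exist} and \ref{counter}. These are proved in Sections 3 and 4. Section 5 contains the proofs of Theorems \ref{unique} and \ref{indep}. In Section 6 we prove Theorem \ref{value} and close with some comments.

\section{Preliminaries}

We use the setting of \cite{BJ}. Let $I_1,I_2,\ldots$ be adjacent open intervals, arranged from left to right or from right to left, which fill $(0,1)$ up to their endpoints. Let $T$ map each $I_n$ onto $(0,1)$ by a $C^2$ bijection with inverse $\phi_n$, all branches having the same orientation. The conditions imposed in \cite{BJ} are these.
\begin{enumerate}
\item $T'$ is monotone on $\bigcup_n I_n$.
\item If $T$ reverses orientation, then on each $I_n$ the function $(T^2)'$ is monotone in the same sense as $T'$.
\item $|(T^l)'|\geq\Lambda$ for some $l\in\N$ and $\Lambda>1$.
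\item There is $\kappa<\infty$ with $|T''(x)|\leq\kappa|T'(y)T'(z)|$ for all $n$ and all $x,y,z\in I_n$.
\item $Z(s):=\sum_n|I_n|^s$ is finite for some $s<1$.
\end{enumerate}
Put $s_0:=\inf\{s:Z(s)<\infty\}$ and $L_n:=-\log|I_n|$. For a word $w=w_1\ldots w_k$ let $\phi_w=\phi_{w_1}\circ\cdots\circ\phi_{w_k}$ and $I_w=\phi_w((0,1))$. Conditions (3) and (4) give $C>0$ and $\theta<1$, depending only on $l,\Lambda,\kappa$, such that
\begin{equation}\label{dist}
|(\log|\phi_n'|)'|\leq\kappa,\qquad e^{-\kappa}|I_n|\leq|\phi_n'|\leq e^\kappa|I_n|,\qquad|\phi_w'|\leq C\theta^{k}.
\end{equation}
Let $\Pi(\omega)$ be the point of $\bigcap_k\overline{I_{\omega_1\ldots\omega_k}}$, let $\sigma$ be the shift on $\N^\N$, let $m_\p$ be the Bernoulli measure with weights $\p$, and let $\mu_\p=\Pi_*m_\p$. Its entropy and Lyapunov exponent are
$$h(\p)=-\sum_np_n\log p_n,\qquad\chi(\p)=-\int\log|\phi_{\omega_1}'(\Pi\sigma\omega)|\,dm_\p(\omega).$$
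By (3), $\inf_\p\chi(\p)>0$. Let $\cP$ be the set of $\p$ with $\chi(\p)<\infty$, that is, with $\sum p_nL_n<\infty$. For such $\p$ we have $h(\p)\leq\sum p_nL_n<\infty$. Define
$$D(T):=\sup_\p\dim\mu_\p,\qquad P(s):=\sup_{\p\in\cP}\big(h(\p)-s\chi(\p)\big),$$
and call $\p$ a \emph{maximiser} if $\dim\mu_\p=D(T)$. The main theorem of \cite{BJ} states that a maximiser exists if (1)--(5) hold and $D(T)>s_0$. We prove the following.

\begin{theorem}\label{exist}
Assume only $(3)$--$(5)$. Then $D(T)\geq s_0$, with strict inequality if $Z(s_0)=\infty$. There is a maximiser in $\cP$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $D(T)>s_0$;
\item[(b)] $P(s_0)=0$ and $\sum_n|I_n|^{s_0}L_n<\infty$.
\end{enumerate}
Every maximiser in $\cP$ satisfies $p_n\asymp|I_n|^{D(T)}$. If $(|I_n|)$ is non-increasing, as it is under $(1)$, then every maximiser lies in $\cP$.
\end{theorem}

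The removal of condition (2) was anticipated in \cite{BJ}, and the asymptotics for $p_n$ in \cite{Pol}.

\begin{theorem}\label{counter}
There is a map satisfying $(1)$--$(5)$ and $D(T)>s_0$ which has two distinct maximisers. There is also a map satisfying $(1)$--$(5)$ which has no maximiser.
\end{theorem}

We shall use the following known facts. For the first see \cite{KP,MU}, and for the second see \cite{Wal,MU}.

\begin{proposition}\label{volume}
Assume $(3)$--$(5)$. If $\p\in\cP$, then $\dim\mu_\p=h(\p)/\chi(\p)$. At most one $\p\in\cP$ has $h(\p)=\chi(\p)$, because $-\log|T'|$ has a unique equilibrium state.
\end{proposition}

We also use that $\dim\mu$ is the essential supremum of the lower local dimension of $\mu$, and Pinsker's inequality $\KL(\q|\p)\geq\frac12\|\q-\p\|^2$. We write $\langle v,c\rangle=\sum_nv_nc_n$.

\section{Proof of Theorem \ref{exist}}

\subsection{The case where $\chi(\p)=\infty$}

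The first assertion of the next proposition goes back to \cite{KPW}. The second was proved by P\'erez Pereira \cite{Per} for Gibbs measures, under regularity assumptions on the weights and on the partition.

\begin{proposition}\label{infinite}
If $\chi(\p)=\infty$, then $\dim\mu_\p\leq s_0$. If also $(|I_n|)$ is non-increasing, then $\dim\mu_\p=0$.
\end{proposition}

We need a result of Kesten \cite{Kes}, and include a proof for convenience.

\begin{lemma}\label{kesten}
Let $X,X_1,X_2,\ldots$ be i.i.d., bounded below by a positive constant, with $\E X=\infty$. Put $S_n=X_1+\cdots+X_n$. Then $\limsup X_{n+1}/S_n=\infty$ almost surely.
\end{lemma}

\begin{proof}
Let $m(x)=\E\min(X,x)$. Both $m(x)$ and $x/m(x)$ are non-decreasing and tend to infinity, and so $\min(X,x)/m(x)\leq X/m(X)$. If $X/m(X)$ were integrable, then for large $x_0$ this would give $m(x)\leq x_0+m(x)/2$ for all $x$, which is false. Hence $\E[X/m(X)]=\infty$.

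Choose $b_n$ with $b_n/m(b_n)=2n$. Then $\PP(S_n\geq b_n)\leq nm(b_n)/b_n=1/2$. Fix $R\geq1$. Since $X/m(X)>2Rn$ implies $X>Rb_n$, the independent events $A_n=\{X_{n+1}>Rb_n\}$ occur infinitely often almost surely. The event that $n$ is the last index in $[N,N']$ for which $A_n$ occurs is independent of $S_n$. Summing over $n$ and letting $N'\to\infty$, we find that with probability at least $1/2$ some $n\geq N$ has $X_{n+1}>RS_n$. So the tail event $\{\limsup X_{n+1}/S_n\geq R\}$ has probability at least $1/2$, and hence probability $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{infinite}]
Fix $s\in(s_0,1)$ and $\epsilon>0$. For any $\lambda>0$, the law of large numbers and \eqref{dist} show that almost every point lies in infinitely many $\overline{I_w}$ with $|I_w|\leq e^{-\lambda|w|}$. The sum of $|I_w|^{s+\epsilon}$ over such words of length $n$ is at most $(e^{\kappa-\lambda\epsilon}Z(s))^n$. This is summable for large $\lambda$, so $\dim\mu_\p\leq s+\epsilon$. The first assertion follows.

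Now let $(|I_n|)$ be non-increasing. Put $X_k=L_{\omega_k}$ and $S_n=X_1+\dots+X_n$. Each of the events
$$\sum_{j\geq\omega_{n+1}}p_j\leq n^{-2},\qquad p_{\omega_1}\cdots p_{\omega_n}\leq n^{-2}e^{-S_n}$$
has $m_\p$-measure at most $n^{-2}$, so almost surely neither occurs for large $n$. The closure of $\bigcup_{j\geq\omega_{n+1}}I_{\omega_1\ldots\omega_nj}$ is then an interval containing $\Pi\omega$, of measure at least $n^{-4}e^{-S_n}$, and of length at most
$$C\sum_{j\geq\omega_{n+1}}|I_j|\leq CZ(s)e^{-(1-s)X_{n+1}}.$$
Since $S_n\geq nL_1$, Lemma \ref{kesten} shows that the lower local dimension is almost surely $0$.
\end{proof}

\subsection{The case where $\chi(\p)<\infty$}

Let $B(\omega)=-\log(|\phi'_{\omega_1}(\Pi\sigma\omega)|/|I_{\omega_1}|)$ and $\beta(\p)=\int B\,dm_\p$, so that $\chi(\p)=\sum p_nL_n+\beta(\p)$. By \eqref{dist}, $|B|\leq\kappa$, and altering $\omega_k$ changes $B$ by $O(\theta^k)$. Replacing the law of one coordinate at a time, we obtain $M=M(l,\Lambda,\kappa)$ such that
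\begin{equation}\label{lip}
|\beta(\p)-\beta(\q)|\leq M\|\p-\q\|
\end{equation}
for all probability vectors. When $Z(s)<\infty$ we define
$$\Phi_s(\p):=\sum_np_n\log\frac{|I_n|^s}{p_n}-s\beta(\p)\in[-\infty,\infty).$$
On $\cP$ this equals $h-s\chi$.

\begin{lemma}\label{phi}
If $Z(s)=\infty$, then $P(s)=\infty$. If $Z(s)<\infty$, then the sets $\{\Phi_s\geq c\}$ are compact in $\ell^1$, we have $\max\Phi_s=P(s)$, and every $\p$ at which this maximum is attained satisfies $p_n\asymp|I_n|^s$.
\end{lemma}

\begin{proof}
Taking $p_n$ proportional to $|I_n|^s$ for $n\leq k$, and zero otherwise, gives $P(s)\geq\log\sum_{n\leq k}|I_n|^s-s\kappa$. This proves the first claim.

Suppose $Z(s)<\infty$ and put $w_n=|I_n|^s/Z(s)$. Then $\Phi_s(\p)=\log Z(s)-\KL(\p|\mathbf w)-s\beta(\p)$. Relative entropy is lower semicontinuous with tight sublevel sets, and $\beta$ is bounded and continuous. This gives compactness, and so the maximum exists. It equals $P(s)$, since moving the mass of the digits $n>k$ to the digit $1$ produces elements of $\cP$ along which $\Phi_s$ converges to $\Phi_s(\p)$.

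At a maximum we transfer a small mass between two digits, as in \cite{BJ}. As $-x\log x$ has infinite slope at $0$, \eqref{lip} shows that every $p_n$ is positive. Differentiating the relative entropy and using \eqref{lip} again gives $|\log(p_n/w_n)-\log(p_k/w_k)|\leq2sM$ for all $n,k$.
\end{proof}

\begin{lemma}\label{compact}
Let $\p^k\in\cP$ satisfy $\dim\mu_{\p^k}\to D(T)>s_0$. Then a subsequence converges in $\ell^1$ to a maximiser in $\cP$.
\end{lemma}

\begin{proof}
Take $s\in(s_0,D(T))$. Since $(\dim\mu_{\p^k}-s)\chi(\p^k)\leq P(s)<\infty$, the exponents $\chi(\p^k)$ are bounded. Hence $\Phi_{D(T)}(\p^k)\to0$. By Lemma \ref{phi} a subsequence converges to some $\p$ with $\Phi_{D(T)}(\p)\geq0$. Fatou's lemma gives $\p\in\cP$, and so $\dim\mu_\p\geq D(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
If $Z(s)=\infty$, then $P(s)=\infty$, and so $\sup_\cP h/\chi>s$. Together with Proposition \ref{infinite} this shows that $D(T)=\sup_\cP h/\chi\geq s_0$ and $Z(D(T))<\infty$. It also shows that $P(D(T))\leq0$.

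A maximiser $\p\in\cP$ has $\Phi_{D(T)}(\p)=0$. So $P(D(T))=0$, and $p_n\asymp|I_n|^{D(T)}$ by Lemma \ref{phi}. If $D(T)=s_0$, then (b) follows, because $\sum p_nL_n<\infty$.

Conversely, under (a) Lemma \ref{compact} provides a maximiser in $\cP$. Under (b) we have $D(T)=s_0$, and Lemma \ref{phi} provides $\p$ with $\Phi_{s_0}(\p)=0$ and $p_n\asymp|I_n|^{s_0}$. This $\p$ lies in $\cP$ and is a maximiser. The last assertion follows from Proposition \ref{infinite}, since $D(T)>0$.
\end{proof}

\section{Proof of Theorem \ref{counter}}

Both examples preserve orientation, so condition (2) is vacuous. Only their first branch is non-linear.

\subsection{Two maximisers}

Fix a large $N$. Put $\eta=1/N$ and $w_n=\eta(1-\eta)^{n-2}$ for $n\geq2$. For a parameter $u\in[2\eta,1-\sqrt\eta]$ let $I_1=(0,u)$, followed by intervals $I_n$ of length $(1-u)w_n$, on which the map is affine. Write $z=|I_2|=(1-u)\eta$. Take a smooth non-increasing $g$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, with $\int_0^1g=1/2$. Define the first inverse branch by
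$$\phi_1(0)=0,\qquad\phi_1'(x)=z+(A-z)\,g\Big(\frac{x-u}{z}\Big),\qquad A:=z+\frac{u-z}{u+z/2}.$$
Then $\phi_1(1)=u$, $z<A<1$, and $1-A\leq 3z/(2u)$. The function $\phi_1'$ is non-increasing, equals $A$ on $I_1$, and equals $z$ on $I_n$ for $n\geq3$. The resulting map $T_u$ therefore satisfies (1)--(5), with $s_0=0$.

We first show that $D(T_u)>3/4$ for every $u$. Let $H=-\sum w_n\log w_n\geq\log N$. If $u\leq1/2$, the vector $(0,w_2,w_3,\ldots)$ has dimension at least $H/(H+\log2)>3/4$. If $u\geq1/2$, take $\p=(1-z,zw_2,zw_3,\ldots)$. As $\log(1/A)\leq4z$, we have
$$h(\p)\geq z\big(H+\log\tfrac1z\big),\qquad\chi(\p)\leq z\big(4+\log\tfrac1z+H+\tfrac12\log N\big).$$
The dimension is thus at least $2\log N/(4+\frac52\log N)$, which exceeds $3/4$ for large $N$.

Next we exclude certain values of $p_1$. Every $\p\in\cP$ satisfies
$$\chi(\p)\geq p_1^2\log\frac1A+p_1\sum_{n\geq3}p_n\log\frac1z+\sum_{n\geq2}p_n\log\frac1{(1-u)w_n}.$$
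Suppose that $p_1\geq1/2$ or that $u=1-\sqrt\eta$. In both cases
$$\chi(\p)\geq p_1^2\log\frac1A+\sum_{n\geq2}p_nc_n,\qquad c_2=\log N,\quad c_n=\log\frac{\sqrt N}{w_n}\ \ (n\geq3).$$
Since $\sum w_n^{3/4}\leq\frac43N^{1/4}$, we have $\sum_{n\geq2}e^{-3c_n/4}\leq\vartheta:=3N^{-1/8}$. Jensen's inequality gives
$$h(\p)-\tfrac34\chi(\p)\leq-p_1\log p_1+(1-p_1)\log\frac{\vartheta}{1-p_1}-\tfrac34p_1^2\log\frac1A.$$
For large $N$ the right hand side is negative in each of these situations:
\begin{enumerate}
\item[(i)] $p_1=1/2$, with $u$ arbitrary;
\item[(ii)] $p_1\leq1/2$ and $u=1-\sqrt\eta$;
\item[(iii)] $p_1\geq1/2$ and $u=2\eta$.
\end{enumerate}
In (i) and (ii) it is at most $\log2+\frac12\log\vartheta$. In (iii) we have $A<1/2$, so it is at most $\log(1+\vartheta)-\frac3{16}\log2$.

Let $D_-(u)$ and $D_+(u)$ be the suprema of $\dim\mu_\p$ over those $\p\in\cP$ with $p_1\leq1/2$ and $p_1\geq1/2$ respectively. The set $\cP$ does not depend on $u$. The inverse branches are uniform contractions, so the coding map is continuous in $u$ in the supremum norm. Hence $\chi(\p)$ is continuous in $u$, uniformly in $\p\in\cP$, and $D_\pm$ are continuous.

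By (ii) and (iii), $D_+-D_-$ has opposite signs at the two ends of the parameter interval. So for some $u$ we have $D_-(u)=D_+(u)=D(T_u)$. Lemma \ref{compact} gives one maximiser with $p_1\leq1/2$ and one with $p_1\geq1/2$. They are distinct by (i).

\subsection{No maximiser}

Let $T$ be the map just found. It has two maximisers, so $D(T)<1$ by Proposition \ref{volume}. Fix $s\in(D(T),1)$; then $P(s)<0$. Let $(b_j)_{j\geq1}$ be the probability vector proportional to $((j+j_0)\log^2(j+j_0))^{-1/s}$, with $j_0$ so large that $b_1\leq\eta$.

For $k\geq2$, form $\tilde T$ by keeping the first $k$ branches of $T$ and dividing the remaining interval $J$ into affine branches of lengths $|J|b_1,|J|b_2,\ldots$. Since $|J|b_1\leq|I_k|$, this map satisfies (1)--(5). Its value of $s_0$ is $s$, and \eqref{lip} holds with $M$ independent of $k$. We mark quantities belonging to $\tilde T$ with a tilde.

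Given $\p$, let $\p'$ be obtained by moving the mass of the digits $n>k$ to the digit $1$. Then $\tilde\beta(\p')=\beta(\p')$. With $C'=1+L_1+2M$, we obtain from \eqref{lip} and $x\log(y/x)\leq y$ that
$$\tilde\Phi_s(\p)\leq\Phi_s(\p')+\sum_{n>k}p_n\Big(C'+\log\frac{|\tilde I_n|^s}{p_n}\Big)\leq P(s)+e^{C'}|J|^s\sum_jb_j^s.$$
For large $k$ the right hand side is negative. Then $\tilde P(s)<0$ and $D(\tilde T)=s$. Both (a) and (b) of Theorem \ref{exist} fail, so $\tilde T$ has no maximiser. \qed

\section{Proofs of Theorems \ref{unique} and \ref{indep}}

From now on $T$ is the Gauss map, and $\gamma:=\log(8/3)<1$. Here $s_0=1/2$ and $Z(1/2)=\infty$. By Theorem \ref{exist}, $D>1/2$, a maximiser exists, and every maximiser lies in $\cP$ and has positive entries. Let $Q_N$ be the denominator of $[a_1,\ldots,a_N]$. Recall that $Q_N^2\leq|(T^N)'|\leq4Q_N^2$ on $I_{a_1\ldots a_N}$.

\subsection{The interaction between digits}

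Let $\lambda$ be the measure $dy/(1+y)$ on $[0,1]$.

\begin{lemma}\label{key}
Given $(c_i)\in\N^\N$, let $J_i$ be the smallest interval containing all the numbers obtained from $[c_1,c_2,\ldots]$ by altering only the $i$th digit. Then $\sum_{i\geq1}\lambda(J_i)\leq\gamma$.
\end{lemma}

\begin{proof}
Put $\lambda_i=\lambda(I_{c_1\ldots c_i})$, so that $\lambda(J_{i+1})\leq\lambda_i$. Let $R'/Q'$ and $R/Q$ be the last two convergents of $[c_1,\ldots,c_i]$. Then $\lambda_i=|\log(U/V)|$, where $U=(R+Q)(Q+Q')$ and $V=Q(R+Q+R'+Q')$. Since $|U-V|=1$,
$$\lambda_i=\log\big(1+1/\min(U,V)\big),$$
and so $\lambda_i$ is non-increasing in each digit. The pull-back of $\lambda$ by $\phi_{c_1\ldots c_i}$ has the non-increasing density $(Q+Q'y)^{-1}(R+Q+(R'+Q')y)^{-1}$. Hence $\lambda_{i+1}\leq\lambda_i/2$.

Write $c=c_2$. As $J_1\subset[0,\frac{c+1}{c+2}]$ and $\lambda_1\leq\log\frac43$, we have
$$\lambda(J_1)+\lambda(J_2)\leq\log\frac{2c+3}{c+2}+\log\frac43=\gamma-\log\frac{2c+4}{2c+3}.$$
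It remains to show that $\sum_{i\geq2}\lambda_i\leq\log\frac{2c+4}{2c+3}$. If $c\geq2$, then
$$\sum_{i\geq2}\lambda_i\leq2\lambda(I_{1c})\leq\frac2{(2c+1)(c+2)}\leq\frac1{2c+4}\leq\log\frac{2c+4}{2c+3}.$$
If $c=1$, then
\[\sum_{i\geq2}\lambda_i\leq\lambda(I_{11})+\lambda(I_{111})+2\lambda(I_{1111})=\log\Big(\frac{10}9\cdot\frac{25}{24}\cdot\frac{65^2}{64^2}\Big)<\log\frac65.\qedhere\]
\end{proof}

For $\p\in\cP$ define $g_n(\p):=2\iint\log(n+x+y)\,d\mu_\p(x)\,d\mu_\p(y)$.

\begin{proposition}\label{linear}
There is an absolute constant $C_0$ with the following property. If $\p,\q^1,\ldots,\q^N\in\cP$, and $a_1,\ldots,a_N$ are independent with laws $\q^1,\ldots,\q^N$, then
$$\Big|\E\log Q_N^2-N\chi(\p)-\sum_{j=1}^N\langle\q^j-\p,g(\p)\rangle\Big|\leq C_0+\frac\gamma2\sum_{j=1}^N\|\q^j-\p\|^2.$$
\end{proposition}

\begin{proof}
Put $v^j=\q^j-\p$. Under $\E_t$, let $(a_j)_{j\in\mathbb Z}$ be independent, with law $\p+tv^j$ for $1\leq j\leq N$ and law $\p$ otherwise. Set $x_j=[a_{j-1},a_{j-2},\ldots]$ and $y_j=[a_{j+1},a_{j+2},\ldots]$. Let $K$ be the continuant $Q_N$ evaluated after adding $x_1$ to its first entry and $y_N$ to its last. Then $Q_N\leq K\leq4Q_N$. Expanding the continuant about its $j$th entry gives
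\begin{equation}\label{factor}
K=K_j^-\,(a_j+x_j+y_j)\,K_j^+,
\end{equation}
where $K_j^-$ depends only on the digits before position $j$, and $K_j^+$ only on those after it.

The function $\Psi(t)=\E_t\log K^2$ is a polynomial. We have $\Psi(0)=N\chi(\p)+O(1)$ and $\Psi(1)=\E\log Q_N^2+O(1)$. Since $\sum_nv^j_n=0$, \eqref{factor} gives $\Psi'(0)=\sum_j\langle v^j,g(\p)\rangle$. By Taylor's theorem it suffices to prove that $|\Psi''|\leq\gamma\sum_j\|v^j\|^2$ on $[0,1]$.

For $j\neq k$, let $K_{jk}(a,b)$ be the value of $K$ when $a_j=a$ and $a_k=b$, the other digits being fixed. Put
$$\Delta_{jk}=\Delta_{kj}=\sup_{a,a',b,b'}\log\frac{K_{jk}(a,b)K_{jk}(a',b')}{K_{jk}(a',b)K_{jk}(a,b')}.$$
By \eqref{factor}, $K_{jk}(a,b)/K_{jk}(a',b)=(a+x_j+y_j)/(a'+x_j+y_j)$. The derivative of the logarithm of this ratio with respect to $y_j$ has modulus at most $1/(1+y_j)$. So for $k>j$ we have $\Delta_{jk}\leq\lambda(J_{k-j})$, where the $J_i$ are the intervals that Lemma \ref{key} associates with the digits of $y_j$. The same holds for $k<j$, with $x_j$ in place of $y_j$. Therefore $\sum_{k\neq j}\Delta_{jk}\leq2\gamma$ for every $j$ and every sequence of digits.

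The positive and negative parts of $v^j$ each have mass $\|v^j\|/2$. Hence
\begin{align*}
|\Psi''(t)|&=2\Big|\sum_{j\neq k}\E_t\sum_{a,b}v^j_av^k_b\log K_{jk}(a,b)\Big|\leq\frac12\,\E_t\sum_{j\neq k}\Delta_{jk}\|v^j\|\|v^k\|\\
&\leq\frac12\,\E_t\sum_j\|v^j\|^2\sum_{k\neq j}\Delta_{jk}\leq\gamma\sum_j\|v^j\|^2.\qedhere
\end{align*}
\end{proof}

\subsection{Identically distributed digits}

\begin{proof}[Proof of Theorem \ref{unique}]
Call $(\p,s)\in\cP\times(1/2,1]$ \emph{critical} if $h(\p)=s\chi(\p)$ and $\log p_n+sg_n(\p)$ is finite and independent of $n$.

The critical pairs are exactly the solutions of \eqref{fixed}. Indeed, a solution has $p_n\asymp n^{-2s}$, and so lies in $\cP$. Also, the identity $n+x+y=(n+y)(1+x\phi_n(y))$ gives
$$\sum_np_n\big(\log p_n+sg_n(\p)\big)=s\chi(\p)-h(\p)+2s\iint\log(1+xy)\,d\mu_\p\,d\mu_\p,$$
while \eqref{fixed} says that $\log p_n+sg_n(\p)$ equals the last term for every $n$.

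Taking all $\q^j$ equal to $\q$ in Proposition \ref{linear}, and letting $N\to\infty$, we get
$$|\chi(\q)-\chi(\p)-\langle\q-\p,g(\p)\rangle|\leq\tfrac\gamma2\|\q-\p\|^2.$$
A maximiser $\p^*$ has positive entries and maximises $h-D\chi$. Transferring mass between two digits therefore shows that $(\p^*,D)$ is critical.

Now let $(\p,s)$ be any critical pair. For $\q\in\cP$,
$$h(\q)=h(\p)-\langle\q-\p,\log\p\rangle-\KL(\q|\p)=s\chi(\p)+s\langle\q-\p,g(\p)\rangle-\KL(\q|\p).$$
Proposition \ref{linear} and Pinsker's inequality now give, for all $\q^1,\ldots,\q^N\in\cP$,
\begin{equation}\label{main}
\sum_{j=1}^Nh(\q^j)-s\,\E\log Q_N^2\leq C_0-(1-\gamma)\sum_{j=1}^N\KL(\q^j|\p).
\end{equation}
In particular $h(\q)-s\chi(\q)\leq-(1-\gamma)\KL(\q|\p)$ for all $\q\in\cP$. It follows that $s=D$ and that $\p$ is the only maximiser. Dividing by $\chi(\q)$ gives the last assertion.
\end{proof}

\subsection{Independent digits}

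The laws $\q^j$ may now have arbitrary tails, so we must truncate before applying \eqref{main}.

\begin{proof}[Proof of Theorem \ref{indep}]
Put $S_N=-\sum_{j\leq N}\log q^j_{a_j}$ and $\Lambda_N=\log Q_N^2$. The ball of radius $e^{-\Lambda_N}$ about $[a_1,a_2,\ldots]$ contains $I_{a_1\ldots a_N}$, which has measure $e^{-S_N}$. So the lower local dimension of $\nu$ is at most $\liminf S_N/\Lambda_N$. We claim that almost surely
\begin{equation}\label{as}
S_N-D\Lambda_N\leq-\frac{1-\gamma}4\sum_{j\leq N}\|\q^j-\p^*\|^2+o(N).
\end{equation}

Write $S_N-D\Lambda_N=\sum_{j\leq N}Y_j-DB_N$, where
$$Y_j=-\log q^j_{a_j}-2D\log a_j,\qquad B_N=\Lambda_N-2\sum_{j\leq N}\log a_j.$$
By the analogue of \eqref{factor} for $Q_N$, altering one digit changes $B_N$ by at most $2\log3$. The Azuma--Hoeffding inequality then gives $B_N-\E B_N=o(N)$ almost surely.

Fix $R\in\N$. Let $Z_j=Y_j$ if $a_j\leq R$, and $Z_j=\max(Y_j,-4)$ otherwise. The $Z_j$ are independent and uniformly bounded below, and $\E e^{Z_j}\leq1+\zeta(2D)$. Their variances are thus bounded, and $\sum_{j\leq N}(Z_j-\E Z_j)=o(N)$ almost surely.

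Let $m_j=\PP(a_j>R)$, and let $\tilde\q^j$ be obtained from $\q^j$ by moving this mass to the digit $1$. Write $\tilde\E$ for expectation under the new laws, and put $\epsilon_R=\sum_{n>R}n^{-2D}$. Then
\begin{align*}
\E[Z_j;a_j\leq R]&\leq h(\tilde\q^j)-2D\,\tilde\E\log a_j+m_j,\\
\E[Z_j;a_j>R]&\leq\E[e^{Y_j+4}-4;a_j>R]\leq e^4\epsilon_R-4m_j,\\
\E B_N&\geq\tilde\E B_N-2\log3\sum_{j\leq N}m_j.
\end{align*}
As $1+2\log3-4<-0.8$, applying \eqref{main} to the $\tilde\q^j$ gives
$$\E\Big[\sum_{j\leq N}Z_j-DB_N\Big]\leq C_0+Ne^4\epsilon_R-\sum_{j\leq N}\Big(\frac{1-\gamma}2\|\tilde\q^j-\p^*\|^2+0.8\,m_j\Big).$$
Now $Y_j\leq Z_j$ and $\|\q^j-\p^*\|^2\leq2\|\tilde\q^j-\p^*\|^2+8m_j$. Since $\epsilon_R\to0$ as $R\to\infty$, \eqref{as} follows. As $\Lambda_N\geq(N-1)\log2$, we conclude that $\dim\nu\leq D$.

Suppose that $\frac1N\sum_{j\leq N}\|\q^j-\p^*\|$ does not tend to $0$. By \eqref{as} there is a constant $c>0$ such that almost surely $S_N\leq D\Lambda_N-cN$ infinitely often. Also $\E e^{S_N-3\Lambda_N/4}\leq\zeta(3/2)^N$ and $\zeta(3/2)<e$, so almost surely $S_N\leq\frac34\Lambda_N+N$ for large $N$. Adding $c$ times the second inequality to the first gives $\dim\nu\leq(D+\frac34c)/(1+c)$. This is less than $D$ by Theorem \ref{value}, whose proof does not use the present theorem.
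\end{proof}

\section{Proof of Theorem \ref{value} and final comments}

We express $\chi-h$ as an average of relative entropies, and add a coboundary which makes the integrand nearly constant. The only numerical input is the evaluation of some explicit series.

\subsection{An identity for $\chi-h$}

Let $r=\frac12\log2$. On $[0,1]$ we use the coordinate $u=\log(1+y)-r\in[-r,r]$, and primes denote derivatives in $u$. Define
$$t_n=\frac{1+y}{n+y},\qquad\pi_n=t_n-t_{n+1},\qquad\rho_n=t_n+t_{n+1}-1,\qquad\ell_n=\log\frac{t_n}{t_{n+1}}-r.$$
Thus $\ell_n$ is the $u$-coordinate of $1/(n+y)$. The $\pi_n$ are the classical transition probabilities of the Gauss measure \cite{IK}. For the rest of the proof $\p$ denotes the vector
$$p_n=\pi_n(0)=\frac{\sqrt2}{(n-1+\sqrt2)(n+\sqrt2)}.$$
Put $f_n=\log(p_n/\pi_n)$ and $\psi(u)=0.17u^2-0.0084u$, and let
$$W_n=f_n+\psi\circ\ell_n,\qquad H=\sum_np_nW_n-\psi.$$

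Fix $\q\in\cP$ and write $v=\q-\p$. For any bounded measurable $F$ we have
\begin{equation}\label{stat}
\int\sum_nq_nF(\ell_n(u))\,d\mu_\q=\int F(u)\,d\mu_\q.
\end{equation}
Since $-\log\pi_n=2\log(n+y)+\ell_n-u$, it follows that $\chi(\q)=-\sum_nq_n\int\log\pi_n\,d\mu_\q$. Applying \eqref{stat} to $\psi$ then gives
\begin{equation}\label{identity}
\chi(\q)-h(\q)=\KL(\q|\p)+\int H\,d\mu_\q+\sum_nv_n\int W_n\,d\mu_\q.
\end{equation}
Put $\delta=\|v\|/2$ and $m_j=\int u^j\,d\mu_\q$. We often use that $|\langle v,c\rangle|\leq\delta(\sup_n c_n-\inf_n c_n)$.

\begin{lemma}\label{numbers}
We have $2.371<h(\p)<2.372$, and
\begin{gather}
0.00586-0.002u^2\leq H(u)\leq0.00589+0.001u^2\quad\text{for }|u|\leq r,\label{H}\\
|m_1+0.003|\leq0.0003+0.6\delta,\qquad|m_2-0.038|\leq0.0012+0.18\delta.\label{moments}
\end{gather}
\end{lemma}

\begin{proof}
Let $f=\sum p_nf_n$ and $A_j=\sum p_n\ell_n^j$, so that
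$$H=f+0.17(A_2-u^2)-0.0084(A_1-u).$$

\emph{Derivatives.} Put $\tau_1(t)=t(1-t)$, $\tau_2=\tau_1\cdot(1-2t)$ and $\tau_3=\tau_1\cdot(1-6\tau_1)$. Then $t_n^{(k)}=\tau_k(t_n)$, $f_n'=\rho_n$, $\ell_n'=-\pi_n$, and for $k=1,2,3$,
$$f_n^{(k+1)}=\tau_k(t_n)+\tau_k(t_{n+1}),\qquad\ell_n^{(k+1)}=\tau_k(t_{n+1})-\tau_k(t_n).$$
On $[0,1]$ each $\tau_k$ is $1$-Lipschitz, $|\tau_2|\leq0.097$, and $-\frac18\leq\tau_3\leq\frac1{24}$. So the first four derivatives of $\ell_n$ are bounded in modulus by $\pi_n$, which is at most $0.172$ for $n=2$ and at most $0.1$ for $n\geq3$. Since $t_1=1$ and $t_2\in[\frac12,\frac23]$, those of $\ell_1$ are bounded by $\frac12,\frac14,\frac2{27},\frac18$.

From $(\ell^2)''''=2\ell\ell''''+8\ell'\ell'''+6(\ell'')^2$ we get $|(\ell_n^2)''''|\leq0.76$, $0.54$, $0.21$ for $n=1$, $n=2$, $n\geq3$ respectively. Hence
\begin{equation}\label{fourth}
-\tfrac14\leq f''''\leq\tfrac1{12},\qquad|A_1''''|\leq\tfrac12,\qquad|A_2''''|\leq\tfrac12.
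\end{equation}

\emph{Taylor coefficients.} In this step everything is evaluated at $u=0$. We have $\ell_n''=p_n\rho_n$ and $\ell_n'''=p_n\xi_n$, where $\xi_n=(1-3\rho_n^2-p_n^2)/2$. Also $f_n''=(1-\rho_n^2-p_n^2)/2$ and $f_n'''=\rho_n(p_n^2-f_n'')$. Integrating $(2t-1)^k$ over the intervals $[t_{n+1},t_n]$, for $k=1,2,3$, gives
$$\sum p\rho=0,\qquad\sum p\rho^2=\tfrac13\Big(1-\sum p^3\Big),\qquad\sum p\rho^3=-\sum p^3\rho,$$
where we suppress the index $n$. The Taylor coefficients at $0$ are therefore as follows.
$$\begin{array}{c|cccc}
&1&u&u^2&u^3\\\hline
f&0&0&(1-\sum p^3)/6&\sum p^3\rho/6\\
A_1&\sum p\ell&-\sum p^2&\sum p^2\rho/2&\sum p^2\xi/6\\
A_2&\sum p\ell^2&-2\sum p^2\ell&\sum p^3+\sum p^2\rho\ell&\sum p^2\xi\ell/3-\sum p^3\rho
\end{array}$$
The first eight terms of each series come from the left table below, whose column $c_n$ is needed later. For $n\geq9$, put $X=n+\sqrt2-\frac12$. Then $p_n=\sqrt2/(X^2-\frac14)$, $\rho_n=2Xp_n-1$ and $\ell_n=2\operatorname{artanh}(1/(2X))-r$. The tails are found by expanding in $1/X$ and comparing with integrals. The entries of the right table are correct to within $2\cdot10^{-6}$.
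{\small
$$\begin{array}{c|rrr|r}
n&p_n&\rho_n&\ell_n&c_n\\\hline
1&0.414214&0.585786&0.188226&0.0066\\
2&0.171573&0&0&0.0052\\
3&0.093836&-0.265409&-0.089691&0.0060\\
4&0.059173&-0.418419&-0.142376&0.0069\\
5&0.040723&-0.518315&-0.177085&0.0076\\
6&0.029738&-0.588775&-0.201691&0.0081\\
7&0.022669&-0.641182&-0.220050&0.0085\\
8&0.017853&-0.681705&-0.234275&0.0088
\end{array}\qquad
\begin{array}{c|rr}
&\sum_{n\leq8}&\sum_{n\geq9}\\\hline
p\ell&0.038745&-0.044092\\
p\ell^2&0.021194&0.013082\\
p^2&0.216692&0.000797\\
p^3&0.077263&0.000008\\
p^2\rho&0.094776&-0.000618\\
p^2\ell&0.030346&-0.000213\\
p^2\rho\ell&0.019717&0.000166\\
p^3\rho&0.041263&-0.000006\\
p^2\xi&0.001318&-0.000324\\
p^2\xi\ell&-0.003668&0.000089
\end{array}$$}%
In the same way $h(\p)=1.4494\ldots+0.9221\ldots\in(2.371,2.372)$. With an error below $2\cdot10^{-5}$ in each coefficient, the cubic Taylor polynomials are
\begin{align*}
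f&:\quad0.15379u^2+0.00688u^3,\\
A_1&:\quad-0.00535-0.21749u+0.04708u^2+0.00017u^3,\\
A_2&:\quad0.03428-0.06027u+0.09715u^2-0.04245u^3.
\end{align*}

\emph{The function $H$.} Its Taylor coefficients $H_k$ consequently satisfy
\begin{gather*}
|H_0-0.0058725|<4\cdot10^{-6},\qquad|H_1|<2.3\cdot10^{-5},\\
-0.00012<H_2<0,\qquad|H_3|<0.00037.
\end{gather*}
By \eqref{fourth}, $-0.34\leq H''''\leq0.173$. Since $|u|<0.3466$ and $u^2<0.1202$, Taylor's theorem gives \eqref{H}.

\emph{The moments.} By \eqref{stat}, $|m_1-\int A_1\,d\mu_\q|\leq2r\delta$ and $|m_2-\int A_2\,d\mu_\q|\leq r^2\delta$. Absorbing the cubic and quartic terms of $A_1$ and $A_2$ into the quadratic ones, we obtain $\theta_1\in[0.044,0.05]$ and $\theta_2\in[0.079,0.115]$ such that
\begin{align*}
|1.21749\,m_1+0.00535-\theta_1m_2|&\leq0.00003+0.7\delta,\\
|(1-\theta_2)m_2-0.03428+0.06027\,m_1|&\leq0.00003+0.121\delta.
\end{align*}
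As $0\leq m_2\leq0.121$, the first line gives $|m_1|\leq0.0045+0.6\delta$. The second line then gives the bound on $m_2$ in \eqref{moments}. Substituting this into the first line gives the bound on $m_1$.
\end{proof}

\subsection{The two bounds}

\begin{proof}[Proof of Theorem \ref{value}]
For the lower bound take $\q=\p$, so that $\delta=0$. By \eqref{identity} and Lemma \ref{numbers}, $\chi(\p)-h(\p)<0.00593$. Therefore $D>2.371/2.37693>0.9975$.

For the upper bound put $\epsilon=24/9976$, so that $1/(1+\epsilon)=0.9976$. Since there is a maximiser in $\cP$, it suffices to prove that $\chi(\q)>(1+\epsilon)h(\q)$ for every $\q\in\cP$. With $e_n=-\epsilon\log p_n$ we have
\begin{equation}\label{ent}
\epsilon h(\q)\leq\epsilon h(\p)+\langle v,e\rangle\leq0.005707+\langle v,e\rangle.
\end{equation}

The derivative bounds above, together with $|\psi'|\leq0.127$, give $|W_n'''|\leq0.25$ for all $n$. So $W_n$ differs from $W_n(0)+\alpha_nu+\beta_nu^2$ by at most $0.0145u^2$, where, with $\rho_n$ and $\ell_n$ evaluated at $0$,
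\begin{align*}
\alpha_n&=\rho_n-p_n\psi'(\ell_n)\in(-1,0.6),\\
\beta_n&=\tfrac14(1-\rho_n^2-p_n^2)+0.17p_n^2+\tfrac12p_n\rho_n\psi'(\ell_n)\in(0,0.25).
\end{align*}
Let $G_n=\psi(\ell_n)-0.003\alpha_n+0.038\beta_n$. Then
\begin{equation}\label{W}
\sum_nv_n\int W_n\,d\mu_\q\geq\langle v,G\rangle-\delta\big(1.6|m_1+0.003|+0.25|m_2-0.038|+0.029m_2\big).
\end{equation}
Write $G_n-e_n=c_n-d_n$, where $c_n=G_n-\min(e_n,e_{20})$ and $d_n=\max(e_n-e_{20},0)$.

We claim that $0.005\leq c_n\leq0.013$ for all $n$. For $n\leq8$ this is shown by the table. For $n\geq9$ put $t=(1+\rho_n)/2<0.1431$. Then $p_n<0.0145$ and $|\ell_n+r-t/\sqrt2|<0.0002$, whence
$$|G_n-(0.02633-0.0573t+0.047t^2)|<0.0001.$$
Thus $0.0189\leq G_n\leq0.0265$. If moreover $n\leq19$, then $t>0.071$ and $G_n\leq0.0227$. Since $e_9>0.0101$ and $0.0137<e_{20}<0.0138$, the claim follows. Therefore
\begin{equation}\label{c}
|\langle v,c\rangle|\leq0.008\delta.
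\end{equation}

To handle $d$ we use the inequality $\sum q_nx_n\leq\KL(\q|\p)+\sum p_n(e^{x_n}-1)$ with $x_n=10d_n$. Put $Y_n=n-1+\sqrt2$. Then $p_n=\sqrt2\int_{Y_n}^{Y_n+1}z^{-2}\,dz$, and $x_n\leq20\epsilon\log(Y_n/Y_{20})$ for $n\geq20$. Comparison with an integral gives
$$\sum_np_n(e^{x_n}-1-x_n)\leq\frac{\sqrt2}{Y_{20}}\cdot\frac{(20\epsilon)^2}{1-20\epsilon}<0.0002,$$
and hence
\begin{equation}\label{d}
\langle v,d\rangle\leq0.1\KL(\q|\p)+0.00002.
\end{equation}

Finally we combine \eqref{identity}, \eqref{H}, \eqref{moments} and \eqref{ent}--\eqref{d} with Pinsker's inequality $\KL(\q|\p)\geq2\delta^2$. The result is
$$\chi(\q)-(1+\epsilon)h(\q)\geq0.00005-0.0103\,\delta+0.78\,\delta^2.$$
This quadratic has negative discriminant, so it is positive.
\end{proof}

\begin{remark}
Equation \eqref{fixed} gives $p_n^*=Cn^{-2D}(1+O(1/n))$ for a constant $C>0$. This sharpens the estimate $p^*_n\asymp n^{-2D}$ of \cite{Pol}.
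\end{remark}

\begin{remark}
The necessary condition for equality in Theorem \ref{indep} is not sufficient. Take $\q^j=\p^*$ except along a sparse sequence of positions, and at those positions prescribe deterministic digits which grow fast enough. Then $\liminf S_N/\Lambda_N=0$ almost surely, so $\dim\nu=0$.
\end{remark}

\begin{remark}
Dimension gaps for $k$-step Markov measures are established in \cite{KPW} and \cite{Rap}. Proposition \ref{linear} relies on independence, and we do not know whether Theorems \ref{unique} and \ref{indep} have analogues for these measures.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BJ} S. Baker, N. Jurga, \textit{Maximising Bernoulli measures and dimension gaps for countable branched systems,} Ergodic Theory Dynam. Systems, doi:10.1017/etds.2020.41. We refer to the version arXiv:1802.07585.
\bibitem{Dob} R. L. Dobrushin, \textit{The description of a random field by means of conditional probabilities and conditions of its regularity,} Theory Probab. Appl. 13 (1968), 197--224.
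\bibitem{IK} M. Iosifescu, C. Kraaikamp, \textit{Metrical theory of continued fractions,} Kluwer, Dordrecht, 2002.
\bibitem{Jur} N. Jurga, \textit{A new proof of the dimension gap for the Gauss map,} Math. Proc. Cambridge Philos. Soc., published online 2021; arXiv:1806.00841.
\bibitem{Kes} H. Kesten, \textit{Solution to advanced problem 5716,} Amer. Math. Monthly 78 (1971).
\bibitem{KPW} Y. Kifer, Y. Peres, B. Weiss, \textit{A dimension gap for continued fractions with independent digits,} Israel J. Math. 124 (2001), 61--76.
\bibitem{KP} J. Kinney, T. Pitcher, \textit{The dimension of some sets defined in terms of $f$-expansions,} Z. Wahrscheinlichkeitstheorie verw. Gebiete 4 (1966), 293--315.
\bibitem{MU} R. D. Mauldin, M. Urba\'nski, \textit{Graph directed Markov systems: geometry and dynamics of limit sets,} Cambridge Tracts in Mathematics 148, Cambridge University Press, 2003.
\bibitem{Per} F. P\'erez Pereira, \textit{Dimension of Gibbs measures with infinite entropy,} arXiv:1812.04612.
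\bibitem{Pol} M. Pollicott, \textit{Maximizing dimension for Bernoulli measures and the Gauss map,} arXiv:2204.07794.
\bibitem{Rap} A. Rapaport, \textit{A dimension gap for continued fractions with independent digits -- the non stationary case,} arXiv:1703.03164.
\bibitem{Wal} P. Walters, \textit{Invariant measures and equilibrium states for some mappings which expand distances,} Trans. Amer. Math. Soc. 236 (1978), 121--153.
\end{thebibliography}

\end{document}
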